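\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ln}{\mathscr{L}^n}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\taylor}{\mathrm{t}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[A short proof of critical $\lebe^p$--differentiability]{A short proof of the critical $\lebe^p$--differentiability\\ of $\bv^\A$--maps}
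\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Rai\c{t}\u{a}} characterized the $k$--th order operators $\A$ on $\R^n$ for which $D^{k-j}u$ has a $j$--th order Taylor expansion in $\lebe^{n/(n-j)}$ almost everywhere whenever $\A u$ is a measure. The answer is ellipticity together with cancellation if $j<n$, or with weak cancellation if $j=n$. We give a short, self--contained proof. Both algebraic conditions enter through the same pointwise bound on Littlewood--Paley pieces, and the Taylor polynomial is the sum of the Taylor polynomials of these pieces. The Sobolev inequalities of \textsc{Van Schaftingen} and \textsc{Rai\c{t}\u{a}}, on which the original proof rests, are obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Critical differentiability}
Functions of bounded variation have first order Taylor expansions in $\lebe^{n/(n-1)}$ almost everywhere, by a theorem of \textsc{Calder\'on} and \textsc{Zygmund} \cite{CZ61,CZ62}. The higher order statement is due to \textsc{Dorronsoro} \cite{Dor}. In \cite{R}, \textsc{Rai\c{t}\u{a}} determined when the full derivative can be replaced in these results by an operator
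\begin{equation}\label{eq:A}
\A u\coloneqq A(D^ku),\qquad u\colon\R^n\to V.
\end{equation}
Here $n,k\geq1$, the spaces $V,W$ are finite dimensional and Euclidean, and $A$ is a linear map from the symmetric $V$--valued $k$--linear maps on $\R^n$ into $W$.

The symbol of $\A$ is $\A[\xi]e\coloneqq A(e\otimes^k\xi)$, $e\in V$. The operator is \emph{elliptic} if $\A[\xi]$ is injective for all $\xi\neq0$. In that case we put
\[
\A^\dagger[\xi]\coloneqq(\A^*[\xi]\A[\xi])^{-1}\A^*[\xi],\qquad \I\coloneqq\bigcap_{\xi\in\mathbb{S}^{n-1}}\im\A[\xi].
\]
An elliptic operator is \emph{canceling} if $\I=\{0\}$ \cite{VS}. If $k\geq n$, it is \emph{weakly canceling} \cite{R} if
\begin{equation}\tag{WC}\label{eq:WC}
\mathcal{L}w\coloneqq\int_{\mathbb{S}^{n-1}}\A^\dagger[\xi]w\otimes^{k-n}\xi\dif\mathscr{H}^{n-1}(\xi)=0\qquad\text{for all }w\in\I.
\end{equation}

We write $\bv^\A_\loc$ for the space of $u\in\lebe^1_\loc(\R^n,V)$ such that $\A u$ is a Radon measure. A distribution $v$ lies in $\taylor^{j,p}(x)$ if it is a function near $x$ and, for some polynomial $P$ of degree at most $j$,
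\[
\|v-P\|_{\lebe^p(B_r(x))}=o(r^{j+n/p})\qquad\text{as }r\downarrow0.
\]
Our aim is a simple proof of the following result.

\begin{theorem}[Rai\c{t}\u{a}]\label{thm:main}
Let $\A$ be as in \eqref{eq:A}, $1\leq j\leq k$, and $1<p\leq\infty$. Consider the property
\begin{equation}\tag{D}\label{eq:D}
\text{for all }u\in\bv^\A_\loc,\quad D^{k-j}u\in\taylor^{j,p}(x)\quad\text{for }\Ln\text{--a.e. }x\in\R^n.
\end{equation}
\begin{enumerate}
\item If $j<n$ and $p=n/(n-j)$, then \eqref{eq:D} holds if and only if $\A$ is elliptic and canceling.
\item If $j=n$ and $p=\infty$, then \eqref{eq:D} holds if and only if $\A$ is elliptic and satisfies \eqref{eq:WC}.
\item If $n/p>n-j$, then \eqref{eq:D} holds if and only if $\A$ is elliptic.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the main theorem \cite[Thm.~1.4]{R}, and (c) contains its sub--critical companion \cite[Thm.~1.5]{R}. The choice $j=k$ gives the expansions of $u$ itself stated there: in $\lebe^{n/(n-k)}$ by (a) if $k<n$, and in $\lebe^\infty$ (classical differentiability of order $k$) by (b) or (c) if $k\geq n$. Given $(j,p)$ as in (a), (b), or (c), we call $\A$ \emph{admissible} if it satisfies the algebraic condition named in that case.

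\subsection{The $\lebe^1$--estimates}
Behind (a) and (b) stand two inequalities, which we also prove. The case $j<n$ is due to \textsc{Van Schaftingen} \cite{VS}, after work of \textsc{Bourgain} and \textsc{Brezis} \cite{BB}. The case $j=n$ is \cite[Thm.~1.3]{R}. We use the convention $n/0=\infty$.

\begin{theorem}[Van Schaftingen, Rai\c{t}\u{a}]\label{thm:est}
Let $\A$ be elliptic, $1\leq j\leq\min\{k,n\}$, and $p=n/(n-j)$. Then
\begin{equation}\label{eq:est}
\|D^{k-j}u\|_{\lebe^p}\lesssim\|\A u\|_{\lebe^1}\qquad\text{for all }u\in\hold^\infty_c(\R^n,V)
\end{equation}
if and only if $\A$ is canceling (when $j<n$) or satisfies \eqref{eq:WC} (when $j=n$).
\end{theorem}

\subsection{Earlier work and the present method}
The proof of Theorem~\ref{thm:main} in \cite{R} combines four substantial results:
\begin{itemize}
\item inequality \eqref{eq:est} for $j<n$, which is derived from a duality estimate for cocanceling fields, the $\lebe^p$--theory of singular integrals, and the Sobolev inequality \cite{VS,VSnotes};
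\item inequality \eqref{eq:est} for $j=n$, proved by a different method;
\item the differentiability theorem of \textsc{Alberti}, \textsc{Bianchini}, and \textsc{Crippa} \cite{ABC}, followed by the identification of the absolutely continuous part of $\A u$;
\item a theorem from \cite{CZ61} that passes from expansions of $Df$ to expansions of $f$.
\end{itemize}
\textsc{Stolyarov} \cite{S1} later found a short proof of \eqref{eq:est} for $j=n$, whose method reaches $j\geq n/2$. For all $j<n$ he proved a stronger inequality by a considerably longer argument \cite{S3}.

We assume none of these results. Apart from basic calculus of distributions, the proofs of Theorems~\ref{thm:main} and~\ref{thm:est} use only Plancherel's theorem, Lebesgue's differentiation theorem, and Baire's theorem. The central observation is that the Littlewood--Paley pieces of $v=D^{k-j}u$ satisfy
\begin{equation}\label{eq:idea}
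|\Delta_lv(y)|\lesssim2^{l(n-j)}\int\frac{\min\{1,2^l|z-x|\}}{(1+2^l|y-z|)^N}\dif|\A u|(z).
\end{equation}
Cancellation gives \eqref{eq:idea} for \emph{every} centre $x$, and weak cancellation gives it for $x=y$. If $j=n$, one simply sums over $l$. If $j<n$, one first averages over the centre $x$ with respect to $|\A u|$ itself. Since \eqref{eq:idea} is already localized, and remains true when a constant is subtracted from $\A u$, it controls the Taylor remainder directly.

Several ingredients have precedents. Subtracting from a kernel a field that annihilates $\A u$ is the method of \textsc{Bousquet} and \textsc{Van Schaftingen} \cite{BVS}, also used in \cite{R}. Our construction of this field is close to the extension lemma of \cite{S1}, and our proof of \eqref{eq:est} for $j=n$ can be read as a dyadic form of the one given there. Sums over scales of first moments about a best centre were estimated by \textsc{Stolyarov} \cite{S2} in his work on Maz'ya's nonlinear $\Phi$--inequalities. \textsc{Long} and \textsc{Zou} \cite[Sec.~2]{LZ} treat such sums by placing the centre on the measure and comparing with $\int t^{q-2}\dif t$. Lemma~\ref{lem:measure} is a variant of these estimates for kernels with tails, combined with a splitting in the manner of \textsc{Hedberg} \cite{Hed}. Lemma~\ref{lem:ae} is the classical argument of \cite{CZ52}, termwise Taylor expansion is familiar from the study of pointwise regularity \cite{Jaf}, and the use of Baire's theorem and of the two counterexamples comes from \cite{R}. To our knowledge, what is new is the deduction of both critical cases from \eqref{eq:idea}, and the resulting direct route to Theorem~\ref{thm:main}.

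Section~\ref{sec:prel} introduces the kernels and establishes \eqref{eq:idea}. Theorem~\ref{thm:est} is proved in Section~\ref{sec:est} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. The Appendix derives the Lorentz refinement \cite[Thm.~1.1]{R}.

\section{Preliminaries}\label{sec:prel}
We write $B_r\coloneqq B_r(0)$, $\|\mu\|\coloneqq|\mu|(\R^n)$ for a measure $\mu$, and $\hat f(\xi)\coloneqq\int\mathrm{e}^{-\mathrm{i}\xi\cdot x}f(x)\dif x$. The compactly supported maps in $\bv^\A_\loc$ form the space $\bv^\A_c$. Constants implied by $\lesssim$ depend only on $\A$, the exponents, and the fixed kernels. We repeatedly use
\begin{gather}
1+|\alpha+\beta|\leq(1+|\alpha|)(1+|\beta|)\qquad\text{for }\alpha,\beta\in\R^n,\label{eq:peetre}\\
\sum_{l\in\Z}\frac{\min\{1,2^lt\}}{1+2^lt}\leq4\qquad\text{for }t\geq0.\label{eq:sum}
\end{gather}

Fix a Schwartz function $\phi$ such that $\hat\phi$ is radial, non--increasing in $|\xi|$, equal to $1$ on $B_1$, and zero outside $B_2$. For a convolution kernel $f$ and $l\in\Z$, let $f_l\coloneqq2^{ln}f(2^l\,\cdot\,)$. Put $\psi\coloneqq\phi-\phi_{-1}$, so that $\hat\psi\geq0$ is radial and supported in an annulus, and
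\[
\Delta_lv\coloneqq\psi_l\star v=\phi_l\star v-\phi_{l-1}\star v.
\]

\subsection{Elliptic operators}
For the rest of this section, $\A$ is elliptic and $1\leq j\leq k$. Define matrix--valued Schwartz functions $G,H$ by
\[
\hat G\coloneqq\mathrm{i}^{-k}\hat\psi\,\A^\dagger,\qquad H\coloneqq D^{k-j}G.
\]
They are real, since $\hat G(-\xi)=\overline{\hat G(\xi)}$, and they and their derivatives have integral zero. As $\A^\dagger[\xi]$ is a $(-k)$--homogeneous left inverse of $\A[\xi]$, every compactly supported distribution $u$ satisfies
\begin{equation}\label{eq:rep}
\Delta_lu=2^{-lk}G_l\star\A u,\qquad\Delta_lD^{k-j}u=2^{-lj}H_l\star\A u.
\end{equation}
The series $E\coloneqq\sum_{l\geq0}2^{-lk}G_l$ converges in $\sobo^{k-1,1}(\R^n)$ and in $\hold^\infty(\R^n\setminus\{0\})$. Summing \eqref{eq:rep} gives $u=\phi_{-1}\star u+E\star\A u$.

\begin{lemma}\label{lem:loc}
If $u\in\bv^\A_\loc$ and $\chi\in\hold^\infty_c(\R^n)$, then $\chi u\in\bv^\A_c$.
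\end{lemma}
\begin{proof}
Let $\eta\in\hold^\infty_c$ equal $1$ on a ball $B$. Then $\A(\eta u)=\eta\A u+R$, where $R$ is a compactly supported distribution that vanishes in $B$. Thus
\[
\eta u=E\star(\eta\A u)+E\star R+\phi_{-1}\star(\eta u).
\]
The first term lies in $\sobo^{k-1,1}$ and the other two are smooth in $B$. Hence $u\in\sobo^{k-1,1}_\loc$, and the Leibniz rule gives the claim.
\end{proof}

The next lemma will supply the top order Taylor coefficient.

\begin{lemma}\label{lem:ae}
If $u\in\bv^\A_c$, then $\sum_{l\geq0}\Delta_lD^ku(x)$ converges for $\Ln$--a.e. $x$.
\end{lemma}
\begin{proof}
Let $\mu\coloneqq\A u$ and $h\coloneqq D^kG$. Then $\Delta_lD^ku=h_l\star\mu$ and $\hat h=\hat\psi M$ with $M$ bounded and $0$--homogeneous. For $\lambda>0$, consider the maximal dyadic cubes $Q$ with $|\mu|(Q)>\lambda|Q|$. They satisfy $\sum|Q|\leq\|\mu\|/\lambda$ and $|\mu|(Q)\leq2^n\lambda|Q|$, and $|\mu|\leq\lambda\Ln$ outside their union. Therefore
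\[
\mu=g+\sum_Qb_Q,\qquad b_Q\coloneqq\mathbf{1}_Q\Big(\mu-\frac{\mu(Q)}{|Q|}\Ln\Big),\qquad g\in\lebe^1\cap\lebe^\infty\subset\lebe^2.
\]
By Plancherel's theorem, $M\hat g$ is the Fourier transform of some $\tilde g\in\lebe^2$. Then $h_l\star g=\phi_l\star\tilde g-\phi_{l-1}\star\tilde g$, so $\sum_{l\geq0}h_l\star g$ converges at the Lebesgue points of $\tilde g$.

Let $Q^*$ be the ball of radius $2\diam Q$ about the centre $c_Q$ of $Q$. Since $b_Q$ has integral zero and $\sum_l|D(h_l)(z)|\lesssim|z|^{-n-1}$, we have
\[
\int_{\R^n\setminus Q^*}\sum_l|h_l\star b_Q|\dif x\lesssim\|b_Q\|\int_{\R^n\setminus Q^*}\frac{\diam Q}{|x-c_Q|^{n+1}}\dif x\lesssim|\mu|(Q).
\]
Summing over $Q$, we see that $\sum_l\sum_Qh_l\star b_Q$ converges absolutely a.e. outside $\bigcup Q^*$. This union has measure $\lesssim\|\mu\|/\lambda$, and $\lambda$ is arbitrary.
\end{proof}

\subsection{Canceling and weakly canceling operators}
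If $j=n$, integration of $\hat H$ in polar coordinates shows that
\begin{equation}\label{eq:H0}
H(0)=c\,\mathcal{L}\qquad\text{for a constant }c\neq0.
\end{equation}
So \eqref{eq:WC} says that $H(0)$ vanishes on $\I$, whereas under cancellation every value of $H$ does. These values can be subtracted from the kernel, as we now show.

\begin{lemma}\label{lem:key}
Let $u\in\bv^\A_c$, $v\coloneqq D^{k-j}u$, $w_0\in W$, and $\nu\coloneqq\A u-w_0\Ln$. For $N\geq1$ and $l\in\Z$, the estimate
\[
|\Delta_lv(y)|\lesssim2^{l(n-j)}\int\frac{\min\{1,2^l|z-x|\}}{(1+2^l|y-z|)^N}\dif|\nu|(z)
\]
holds for all $x,y\in\R^n$ if $\A$ is canceling, and for $x=y$ if $j=n$ and \eqref{eq:WC} holds.
\end{lemma}
\begin{proof}
Let $\Pi[\xi]\coloneqq\mathrm{Id}-\A[\xi]\A^\dagger[\xi]$ be the orthogonal projection onto $(\im\A[\xi])^\perp$, and define a Schwartz function $\Psi$ by $\hat\Psi\coloneqq\hat\psi\,\Pi$. The matrix $\Psi(0)$ is symmetric, and $\langle\Psi(0)w,w\rangle$ is a positive multiple of $\int_{\mathbb{S}^{n-1}}|\Pi[\xi]w|^2$. Hence $\ker\Psi(0)=\I$. Multiplying $\Psi$ on the left by the pseudo--inverse of $\Psi(0)$, we obtain a Schwartz function $\Phi$ such that $\Phi(0)$ is the orthogonal projection onto $\I^\perp$.

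We have $\Phi_l\star\nu=0$, because $\Pi[\xi]\A[\xi]=0$ and $\Phi$ has integral zero. Also $\Delta_lv=2^{-lj}H_l\star\nu$ by \eqref{eq:rep}. With $\alpha\coloneqq2^l(y-x)$ and $\beta\coloneqq2^l(x-z)$, it follows that
\[
\Delta_lv(y)=2^{l(n-j)}\int\big[H(\alpha+\beta)-H(\alpha)\Phi(\beta)\big]\dif\nu(z).
\]
In both cases of the lemma, $H(\alpha)$ vanishes on $\I$, so the bracket is zero at $\beta=0$. Therefore
\[
|H(\alpha+\beta)-H(\alpha)\Phi(\beta)|\lesssim\min\{1,|\beta|\}\,(1+|\alpha+\beta|)^{-N}.
\]
Indeed, for $|\beta|\leq1$ this follows from the mean value theorem, and for $|\beta|\geq1$ from the rapid decay of $H,\Phi$ and \eqref{eq:peetre}.
\end{proof}

\section{Proof of Theorem~\ref{thm:est}}\label{sec:est}
When the centre $x$ is free, the right--hand side in Lemma~\ref{lem:key} measures how far $|\nu|$ is from a single Dirac mass at scale $2^{-l}$. The following lemma sums this quantity over all scales, for an arbitrary measure.

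\begin{lemma}\label{lem:measure}
Let $1<q<2$, $N\coloneqq(n+2)/(q-1)$, and $\omega^l(y)\coloneqq(1+2^l|y|)^{-N}$. For a finite positive measure $\sigma$ on $\R^n$, put
\[
a_l(y)\coloneqq\inf_{x\in\R^n}\int\min\{1,2^l|z-x|\}\,\omega^l(y-z)\dif\sigma(z).
\]
Then, for $q<p<\infty$,
\begin{equation}\label{eq:measure}
\sum_{l\in\Z}2^{ln}\int a_l^q\dif y\lesssim\|\sigma\|^q\qquad\text{and}\qquad\Big\|\sum_{l\in\Z}2^{ln/p}a_l\Big\|_{\lebe^p}\lesssim\|\sigma\|.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\|\sigma\|=1$. Each $a_l$ is upper semicontinuous, and $a_l\leq U\leq1$, where $U\coloneqq\omega^l\star\sigma>0$. Averaging over $x$ against $\omega^l(y-x)\dif\sigma(x)$ gives
\[
a_l(y)U(y)\leq\iint\min\{1,2^l|z-x|\}\,\omega^l(y-x)\,\omega^l(y-z)\dif\sigma(z)\dif\sigma(x).
\]
Let $\rho(x,z)$ be the $\sigma$--measure of the closed ball with centre $x$ and radius $|z-x|$. Every point of this ball lies within distance $2|y-x|+|y-z|$ of $y$, so
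\[
U(y)\geq2^{-N}\rho(x,z)\,\omega^l(y-x)\,\omega^l(y-z).
\]
Since $a_l^q\leq U^{q-2}\cdot a_lU$ and $q-2<0$, we obtain
\[
a_l(y)^q\lesssim\iint\rho(x,z)^{q-2}\min\{1,2^l|z-x|\}\,\big[\omega^l(y-x)\,\omega^l(y-z)\big]^{q-1}\dif\sigma(z)\dif\sigma(x).
\]
By \eqref{eq:peetre} and the choice of $N$, the last factor is at most
$(1+2^l|z-x|)^{-1}(1+2^l|y-x|)^{-n-1}$. We integrate in $y$ and sum over $l$ using \eqref{eq:sum}, to get
\[
\sum_l2^{ln}\int a_l^q\dif y\lesssim\iint\rho(x,z)^{q-2}\dif\sigma(z)\dif\sigma(x).
\]
For fixed $x$, the set $\{z\colon\rho(x,z)\leq t\}$ is a union of closed balls centred at $x$, each of measure at most $t$. It therefore has measure at most $t$. So the inner integral is at most $\int_0^1t^{q-2}\dif t<\infty$, which proves the first inequality.

For the second, let $S\coloneqq(\sum_l2^{ln}a_l^q)^{1/n}$, so that $\int S^n\dif y\lesssim1$ and $a_l\leq\min\{1,(2^{-l}S)^{n/q}\}$. Since $0<n/p<n/q$,
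\[
\sum_l2^{ln/p}a_l\leq\sum_{2^l\leq S}2^{ln/p}+S^{n/q}\sum_{2^l>S}2^{l(n/p-n/q)}\lesssim S^{n/p}.
\]
It remains to take the $p$--th power and integrate.
\end{proof}

We deduce a local estimate that serves for both theorems.

\begin{proposition}\label{prop:local}
Let $(j,p)$ be as in Theorem~\ref{thm:main}, let $\A$ be admissible, and let $u,v,\nu$ be as in Lemma~\ref{lem:key}. For $l_0\in\Z$ and $r\coloneqq2^{-l_0}$,
\[
\Big\|\sum_{l\geq l_0}|\Delta_lv|\Big\|_{\lebe^p(B_r)}\lesssim r^{j-n+n/p}\int\frac{\dif|\nu|(z)}{(1+|z|/r)^{n+1}}.
\]
\end{proposition}
\begin{proof}
Let $\sigma$ be the finite measure $(1+|z|/r)^{-n-1}|\nu|$. For $y\in B_r$ and $l\geq l_0$ we have $1+|z|/r\leq2(1+2^l|y-z|)$. Thus, in the estimates below, we may replace $|\nu|$ by $\sigma$ at the cost of $n+1$ powers of the decay, which is arbitrarily fast. We go through the cases of Theorem~\ref{thm:main}.

(a) Fix $1<q<\min\{2,p\}$. Taking the infimum over $x$ in Lemma~\ref{lem:key} gives $|\Delta_lv|\lesssim2^{ln/p}a_l$ on $B_r$. Now apply Lemma~\ref{lem:measure}.

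(b) By Lemma~\ref{lem:key} with $x=y$ and \eqref{eq:sum}, every $y\in B_r$ satisfies
\[
\sum_{l\geq l_0}|\Delta_lv(y)|\lesssim\int\sum_l\frac{\min\{1,2^l|y-z|\}}{1+2^l|y-z|}\dif\sigma(z)\leq4\|\sigma\|.
\]

(c) The identity $\Delta_lv=2^{-lj}H_l\star\nu$ gives $|\Delta_lv(y)|\lesssim2^{l(n-j)}\int(1+2^l|y-z|)^{-n-1}\dif\sigma(z)$ on $B_r$. By Minkowski's inequality, $\|\Delta_lv\|_{\lebe^p(B_r)}\lesssim2^{l(n-j-n/p)}\|\sigma\|$. The exponent is negative, so we can sum over $l\geq l_0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:est}]
For $u\in\hold^\infty_c$, Proposition~\ref{prop:local} with $w_0=0$ gives
\[
\|v-\phi_{l_0-1}\star v\|_{\lebe^p(B_r)}\lesssim\|\A u\|_{\lebe^1}.
\]
As $l_0\to-\infty$, the balls exhaust $\R^n$ and $\phi_{l_0-1}\star v\to0$ uniformly. This yields \eqref{eq:est}.
\end{proof}

For the converse, we test with a Dirac mass.

\begin{lemma}\label{lem:dirac}
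Let $\A$ be elliptic, $1\leq j\leq\min\{k,n\}$, and $p=n/(n-j)$. If $D^{k-j}u\in\lebe^p$ for all $u\in\bv^\A_c$, then $\A$ is admissible.
\end{lemma}
\begin{proof}
Let $w\in\I$. Then $\A[\xi]\A^\dagger[\xi]w=w$ for all $\xi\neq0$, so $\A(Gw)=\psi w$ and $\A(Ew)=(\delta_0-\phi_{-1})w$. Let $u\coloneqq\chi Ew$, where $\chi\in\hold^\infty_c$ equals $1$ near the origin. Then $\A u=\delta_0w+f$ with $f\in\hold^\infty_c$, so $v\coloneqq D^{k-j}u\in\lebe^p$ by assumption. By \eqref{eq:rep} and Young's inequality,
\[
\big\|\Delta_lv-2^{ln/p}H(2^l\,\cdot\,)w\big\|_{\lebe^p}\lesssim2^{-lj}\|f\|_{\lebe^p}.
\]
If $p<\infty$, then $\Delta_lv\to0$ in $\lebe^p$ as $l\to\infty$, while $2^{ln/p}H(2^l\,\cdot\,)w$ has constant norm. Hence $Hw\equiv0$. This gives $\A^\dagger[\xi]w=0$ for some $\xi\neq0$, and so $w=0$.

If $p=\infty$, then $(\phi_m-\phi_{-1})\star v(0)=\sum_{l=0}^m\Delta_lv(0)=(m+1)H(0)w+O(1)$ stays bounded as $m\to\infty$. Hence $\mathcal{L}w=0$ by \eqref{eq:H0}.
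\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:est}]
Apply \eqref{eq:est} to mollifications of $u\in\bv^\A_c$. Since $p>1$, it follows that $D^{k-j}u\in\lebe^p$, and Lemma~\ref{lem:dirac} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of sufficiency]
Let $\A$ be admissible. The claim is local, so by Lemma~\ref{lem:loc} we may assume that $u\in\bv^\A_c$. Put $v\coloneqq D^{k-j}u$ and $\bar v\coloneqq\phi_{-1}\star v$. By \eqref{eq:rep}, $\|\Delta_lv\|_{\lebe^1}\lesssim2^{-lj}\|\A u\|$, so $v=\bar v+\sum_{l\geq0}\Delta_lv$ almost everywhere.

By Lemma~\ref{lem:ae} and Lebesgue's differentiation theorem, almost every $x$ has two properties: the series $\sum_{l\geq0}D^j\Delta_lv(x)$ converges, and for some $w_0\in W$ the measure $\nu\coloneqq\A u-w_0\Ln$ satisfies $|\nu|(B_t(x))=o(t^n)$ as $t\downarrow0$. Fix such a point and translate it to the origin. The function $\theta(t)\coloneqq t^{-n}|\nu|(B_t)$ is bounded on $(0,\infty)$, so dominated convergence gives
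\[
\varepsilon_l\coloneqq2^{ln}\int\frac{\dif|\nu|(z)}{(1+2^l|z|)^{n+1}}=(n+1)\int_0^\infty\frac{\theta(2^{-l}t)\,t^n}{(1+t)^{n+2}}\dif t\to0\qquad\text{as }l\to\infty.
\]
Differentiating $\Delta_lv=2^{-lj}H_l\star\nu$, we find that
\begin{equation}\label{eq:der}
|D^m\Delta_lv(y)|\lesssim2^{l(m-j)}\varepsilon_l\qquad\text{for }|y|\leq2^{-l},\quad0\leq m\leq j+1.
\end{equation}

Let $\bar T$ and $T_l$ be the Taylor polynomials of order $j$ at the origin of the smooth maps $\bar v$ and $\Delta_lv$, and set
\[
P\coloneqq\bar T+\sum_{l\geq0}T_l.
\]
The coefficients of order $m<j$ converge by \eqref{eq:der}, and those of order $j$ by the choice of the point. For $r=2^{-l_0}$ with $l_0\geq1$, write
\[
v-P=(\bar v-\bar T)+\sum_{0\leq l<l_0}(\Delta_lv-T_l)-\sum_{l\geq l_0}T_l+\sum_{l\geq l_0}\Delta_lv\eqqcolon\mathbf{I}+\mathbf{II}-\mathbf{III}+\mathbf{IV}.
\]
Uniformly on $B_r$ we have $\mathbf{I}=O(r^{j+1})$. By Taylor's theorem and \eqref{eq:der}, also uniformly on $B_r$ as $l_0\to\infty$,
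\begin{align*}
|\mathbf{II}|&\lesssim r^j\sum_{0\leq l<l_0}2^{l-l_0}\varepsilon_l=o(r^j),\\
|\mathbf{III}|&\lesssim r^j\sup_{l\geq l_0}\varepsilon_l+r^j\Big|\sum_{l\geq l_0}D^j\Delta_lv(0)\Big|=o(r^j).
\end{align*}
Finally, Proposition~\ref{prop:local} gives $\|\mathbf{IV}\|_{\lebe^p(B_r)}\lesssim r^{j+n/p}\varepsilon_{l_0}$. Thus $\|v-P\|_{\lebe^p(B_r)}=o(r^{j+n/p})$ along dyadic radii, and hence along all radii.
\end{proof}

\begin{proof}[Proof of necessity]
Assume \eqref{eq:D}. We first show that
\begin{equation}\label{eq:incl}
D^{k-j}u\in\lebe^p_\loc\qquad\text{for all }u\in\bv^\A_\loc.
\end{equation}
With the seminorms $\|u\|_{\lebe^1(B_R)}+|\A u|(B_R)$, the space $\bv^\A_\loc$ is a Fr\'echet space. For a ball $B$ with rational centre and radius and an integer $m\geq1$, let
\[
X_{B,m}\coloneqq\big\{u\in\bv^\A_\loc\colon|\langle D^{k-j}u,\varphi\rangle|\leq m\|\varphi\|_{\lebe^{p'}}\text{ for all }\varphi\in\hold^\infty_c(B)\big\}.
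\]
These sets are closed, convex, and symmetric, and by \eqref{eq:D} they cover $\bv^\A_\loc$. By Baire's theorem, one of them has an interior point, and is therefore a neighbourhood of zero. For the corresponding ball, $D^{k-j}u\in\lebe^p(B)$ for every $u\in\bv^\A_\loc$. Translation invariance now gives \eqref{eq:incl}.

Suppose that $\A[\xi]e=0$ for some $\xi\neq0$ and $e\neq0$. Choose $g\in\lebe^1_\loc(\R)\setminus\lebe^p_\loc(\R)$ and let $u(x)\coloneqq g(x\cdot\xi)e$. Then $\A u=0$, so \eqref{eq:incl} gives $g^{(k-j)}\in\lebe^p_\loc$. This implies $g\in\lebe^p_\loc$, a contradiction. Hence $\A$ is elliptic, which settles (c). In cases (a) and (b), the remaining condition follows from \eqref{eq:incl} and Lemma~\ref{lem:dirac}.
\end{proof}

\section{Appendix: Lorentz--differentiability}
The first inequality in \eqref{eq:measure} also gives the Lorentz refinement, whose case $j=k=1$ is \cite[Thm.~1.1]{R}. We use the standard properties of the spaces $\lebe^{p,q}$ \cite{BS}. Inequality \eqref{eq:est} is known to hold with $\lebe^{p,1}$ on the left \cite{S3}; we do not recover that endpoint.

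\begin{theorem}
Let $1\leq j\leq\min\{k,n-1\}$, $p=n/(n-j)$, and $1<q<\infty$. Then $\A$ is elliptic and canceling if and only if, for every $u\in\bv^\A_\loc$ and $\Ln$--a.e. $x$, there is a polynomial $P$ of degree at most $j$ with
\[
\|D^{k-j}u-P\|_{\lebe^{p,q}(B_r(x))}=o(r^n)\qquad\text{as }r\downarrow0.
\]
\end{theorem}
\begin{proof}
For sufficiency we may assume that $q<\min\{2,p\}$, since the spaces $\lebe^{p,q}$ increase with $q$. The terms $\mathbf{I}$, $\mathbf{II}$, $\mathbf{III}$ of Section~\ref{sec:main} were estimated uniformly on $B_r$. By case (a) in the proof of Proposition~\ref{prop:local}, it is therefore enough to show, in the notation of Lemma~\ref{lem:measure}, that
\[
\|F\|_{\lebe^{p,q}}\lesssim\|\sigma\|,\qquad\text{where }F\coloneqq\sum_l2^{ln/p}a_l.
\]
Let $c_l\coloneqq2^{ln/q}\|a_l\|_{\lebe^q}$, so that $\|(c_l)\|_{\ell^q}\lesssim\|\sigma\|$ by \eqref{eq:measure}. Since $a_l(y)\leq2^Na_l(y')$ whenever $|y-y'|\leq2^{-l}$, we have $\|a_l\|_{\lebe^\infty}\lesssim c_l$. Fix $m\in\Z$. We estimate the terms with $l\leq m$ in $\lebe^\infty$, and the sum of the others in $\lebe^q$ with Chebyshev's inequality. For the decreasing rearrangement $F^*$, this gives
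\[
2^{-mn/p}F^*(2^{-mn})\lesssim\sum_{l\leq m}2^{(l-m)n/p}c_l+\sum_{l>m}2^{(l-m)(n/p-n/q)}c_l.
\]
The $\ell^q$--norm in $m$ of the left--hand side is comparable to $\|F\|_{\lebe^{p,q}}$. The right--hand side is the convolution of $(c_l)$ with a summable sequence, so the claim follows.

For necessity, $\lebe^{p,q}$ is the dual of $\lebe^{p',q'}$, in which test functions are dense. The Baire argument thus gives \eqref{eq:incl} with $\lebe^{p,q}_\loc$ in place of $\lebe^p_\loc$. Ellipticity follows as before, because $\lebe^{p,q}_\loc\subset\lebe^s_\loc$ for $1<s<p$. Finally, for $p<\infty$ the proof of Lemma~\ref{lem:dirac} uses only the scaling of the norm, Young's inequality, and the norm convergence of approximate identities. All three hold in $\lebe^{p,q}$, so $\A$ is canceling.
\end{proof}

\end{document}
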